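\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\zb}{\bar z}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1}.}

\begin{document}

\title{Induced gluon emission in $eA$ DIS\\
to all orders of the collinear expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the collinear expansion of the induced gluon spectrum in $eA$ DIS
for an arbitrary smooth color field, any number of rescatterings, and finite
$z$ and $N_c$. We prove that the twist-4 term of the spectrum integrated over
transverse momentum vanishes for each field configuration, and that at twists
$8,12,\dots$ only the $C$-odd part survives. A smooth field thus changes the
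spectrum only at order $1/E^2$. The first nonzero $N\!=\!1$ term is obtained in
closed form for any longitudinal correlation length. With a transverse
momentum cutoff the twist-4 term grows at most as $A^{1/3}$. For independent
rescatterings the collinear series is shown to diverge unless the dipole cross
section is exactly quadratic.
\end{abstract}

\pt{1}
This paper concerns the collinear expansion for gluon emission from the
struck quark in $eA$ DIS. Guo, Wang and Zhang (GWZ) \cite{W1,W2} derived from
it a twist-4 spectrum that grows as $A^{2/3}$. Aurenche, Zakharov and Zaraket
\cite{AZZ,Z09} found that this $N\!=\!1$ rescattering term vanishes after
integration over the gluon transverse momentum, as it does in the oscillator
approximation \cite{BDMPS,ZOA} to the light-cone path integral (LCPI) approach
\cite{LCPI}. Their calculation is written out for soft gluons and places the
two $t$-channel gluons at the same longitudinal position. For different
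positions the graph they examined leaves a nonzero remainder \cite{AZZ}.

The question has stayed open. Wang \cite{Wang} objected that the expansion
must be made at fixed gluon transverse momentum. Sirimanna, Cao and Majumder
\cite{SCM} included finite gluon momentum fraction $z$ and the
$N_c$-suppressed terms, and reported a positive definite kernel. The review
\cite{KSWX} displays the disputed term and recovers the GWZ spectrum by
dropping it. The all-order calculations \cite{ADA,ITT,LMS,RC} avoid the
collinear expansion, but they take the field to be Gaussian and
$\delta$-correlated along the quark path.

Here we assume nothing about the statistics of the field. We construct the
expansion to all twists with a bound on the remainder (items 2--4), and find
which terms vanish. This is the main result, Eq.~(\ref{main}) of item 5.
We then calculate the first surviving $N\!=\!1$ term (item 6), treat the
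expansion at fixed transverse momentum (item 7), and discuss convergence
(item 8).

\pt{2}
We keep the kinematical approximations of \cite{AZZ,Z09}. The fast partons are
massless, conserve their large minus momenta, and interact with the component
$A^+$ only. Production of the quark is factorized from gluon emission, which
requires a small Ioffe length $L_I$. The quark appears at $t\equiv y^-=0$ with
$E\equiv q^-$, and its color is averaged independently of the field. We set
$\zb=1-z$ and $\mu=z\zb E$. All vectors below are transverse.

A parton with minus momentum $E_j$ has the Hamiltonian
$\vec p^{\,2}/2E_j+A^aT_j^a$, where $A^a\equiv gA^{+a}$ is real and vanishes
for $t>L$. We call the field smooth if
\beq
A^a(t,\vec x)=\int d\vec k\,\tilde A^a(t,\vec k)\,e^{i\vec k\vec x},\qquad
\int dt\,d\vec k\,|\vec k|^p\,|\tilde A^a(t,\vec k)|<\infty
\quad\text{for all } p\ge0
\label{smooth}
\eeq
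($\delta$-functions in $\vec k$ are allowed). This expresses the premise of the
collinear expansion, that the $t$-channel gluons are soft.

The $qg$ pair has total momentum $\vec P$, relative momentum
$\vec l=\zb\vec p_g-z\vec p_q$, and kinetic energy $P^2/2E+l^2/2\mu$.
Before any averaging over the medium the induced spectrum is \cite{LCPI}
\beq
\frac{dP}{dz}=\frac{\alpha_sP_{Gq}(z)}{\mu^2}\,\re\!\int_0^\infty\! dt_1
\int_{t_1}^\infty\! dt_2\,
\Big[\langle\psi(t_2)|\Gamma_i^\dagger\,U_{qg}(t_2,t_1)\,\Gamma_i|\psi(t_1)\rangle
-\text{vacuum}\Big].
\label{start}
\eeq
Here $P_{Gq}=C_F(1+\zb^2)/z$, $\psi(t)$ is the quark state evolved in the
field, $U_{qg}$ is the evolution operator of the pair, and
$\Gamma_i|\vec P\rangle=(2\pi)^{-2}\int d\vec l\;l_i\,V|\vec P,\vec l\,\rangle$.
The color vertex $V=t^a/\sqrt{C_F}$ satisfies
\beq
V^\dagger V=1,\qquad (T_q^a+T_g^a)V=V\,t^a .
\label{vertex}
\eeq

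\pt{3}
We expand the evolution operators in (\ref{start}) in powers of the field.
A term of this Dyson series is a set of insertions $j=1,\dots,n$ with times
$s_j$ and momenta $\vec k_j$. An insertion can lie on the initial quark
($s_j<t_1$), on the gluon or the final quark ($t_1<s_j<t_2$), or on the quark
of the conjugate amplitude ($s_j<t_2$). It carries the factor
$-i\eta_j\tilde A^a(s_j,\vec k_j)T^a$, with $\eta_j=-1$ on the conjugate quark
and $\eta_j=1$ otherwise. It shifts $\vec l$ by $c_j\vec k_j$, where $c_j=\zb$
on the gluon, $c_j=-z$ on the final quark, and $c_j=0$ on the other two lines.

Let $\av{\varphi}$ denote the sum of all such terms, with these factors and
the averaged color trace, multiplied by a function $\varphi$ and integrated over
$s_j$ and $\vec k_j$. The energy enters only through the free propagation
between insertions. We express it through
\beq
D=\frac{i}{2\mu}.
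\eeq

Consider first the total momenta, $\vec P(t)$ in the amplitude and
$\vec P'(t)$ in its conjugate. With $\vec K=\sum_j\vec k_j$, their initial
values are $\vec P_0\mp\vec K/2$. The initial state enters through its Wigner
function of $\vec X$ and $\vec P_0$, with the factor $e^{i\vec K\vec X}$. Since
$\vec P'-\vec P=\sum_{s_i>t}\vec k_i$ and
$\vec P'+\vec P=2\vec P_0+\sum_{s_j<t}\eta_j\vec k_j$, we have
\begin{gather}
e^{i\vec K\vec X}\exp\Big[\frac{i}{2E}\int_0^{t_2}\!dt\,(P'^2-P^2)\Big]
=\exp\Big[i\sum_j\vec k_j\Big(\vec X+\frac{\vec P_0s_j}{E}\Big)\Big]\,e^{-D\Phi},
\label{cm}\\
\Phi=-z\zb\sum_{s_j<s_i}\eta_j\,(s_i-s_j)\,\vec k_i\vec k_j .
\nonumber
\end{gather}
The first factor on the right of (\ref{cm}) refers the field to the straight
line $\vec X+\vec P_0t/E$, and changes only the phase of $\tilde A$. We take
this line as the axis, $\vec X=\vec P_0=0$. The spectrum for a wave packet is
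the Wigner average over such lines.

The relative momentum is $\vec l+\vec q(t)$, where
$\vec q(t)=\sum_{s_j<t}c_j\vec k_j$. Put $\tau=t_2-t_1$ and
$u_j=(s_j-t_1)/\tau$, and let $\vec q_0$ be the mean of $\vec q$ over
$(t_1,t_2)$. The $\vec l$-integral is the Gaussian integral familiar from
bremsstrahlung on a given trajectory in QED \cite{BD}. Shifting
$\vec l\to\vec l-\vec q_0$, with $\tau\to\tau-i0$, gives
\beq
\int\frac{d\vec l}{(2\pi)^2}\,[\vec l+\vec q(t_1)][\vec l+\vec q(t_2)]\,
e^{-D\int_{t_1}^{t_2}dt\,(\vec l+\vec q)^2}
=-\frac{\mu^2}{\pi\tau^2}\,(1-DB)\,e^{-DS},
\label{gauss}
\eeq
where $S=\int_{t_1}^{t_2} dt\,(\vec q-\vec q_0)^2$ and
$B=-\tau[\vec q(t_1)-\vec q_0][\vec q(t_2)-\vec q_0]$. Explicitly,
\beq
S=\tau\sum_{i,j}c_ic_j\,u_<(1-u_>)\,\vec k_i\vec k_j,\qquad
B=\tau\sum_{i,j}c_ic_j\,(1-u_i)u_j\,\vec k_i\vec k_j ,
\label{SB}
\eeq
with $u_<$ and $u_>$ the smaller and the larger of $u_i,u_j$.

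If $S$ and $B$ are dropped, the pair moves as one particle with the charge
$T_q+T_g$. By (\ref{vertex}) this particle is the quark itself, so the series
sums to the norm of the quark state: $\av{e^{-D\Phi}}=1$. We use this identity
to write the vacuum subtraction, and obtain
\beq
\frac{dP}{dz}=\frac{\alpha_sP_{Gq}}{\pi}\,\re W,\qquad
W=\int_0^L\! dt_1\int_{t_1}^\infty\frac{dt_2}{\tau^2}\,
\av{\,e^{-D\Phi}\big[1-(1-DB)e^{-DS}\big]\,}.
\label{master}
\eeq
This formula contains all rescatterings. The forms $\Phi$, $S$, $B$ are real,
quadratic in the $\vec k_j$, and independent of $E$. Hence the collinear
expansion of (\ref{master}) is its expansion in powers of $D$.

\pt{4}
The coefficient of $D^m$ is
\beq
W_m=\int\frac{dt_1dt_2}{\tau^2}\,\av{p_m},\qquad
p_1=S+B,\qquad p_2=-\tfrac12S^2-BS-\Phi(S+B),\quad\dots
\label{Wm}
\eeq
Each $p_m$ is a real homogeneous polynomial of degree $2m$ in the $\vec k_j$.
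So $W_m$ has $2m$ transverse derivatives, and is the term of twist $2m+2$.

To bound the remainder we use the absolute convergence of the Dyson series for
potentials of the class (\ref{smooth}), as in \cite{AHK}. Let
$\bar k=\sum_j|\vec k_j|$, and let $b$ be three times the largest norm of a
quark or gluon generator (at most three lines are present at any time). Define
\beq
{\cal M}_p=\sum_{n\ge1}\frac{b^n}{n!}\int\prod_{j=1}^n
\Big[ds_j\,d\vec k_j\sum_a|\tilde A^a(s_j,\vec k_j)|\Big]\,\bar k^{\,p}.
\eeq
This is finite by (\ref{smooth}), because
$\bar k^p\le n^{p-1}\sum_j|\vec k_j|^p$ for $p\ge1$. The function averaged in
(\ref{master}) equals
\beq
D\Big[B\,e^{-D(\Phi+S)}+S\int_0^1d\vartheta\,e^{-D(\Phi+\vartheta S)}\Big].
\eeq
The exponents are imaginary, so the remainder after the term $D^m$ is at most
$|D|^{m+1}(|B|+S)(|\Phi|+S)^m/m!$. From (\ref{cm}) and (\ref{SB}),
$$
|\Phi|+S\le2L\bar k^2,\qquad
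|B|+S\le 2\min(\tau,L)\,\bar k\sum_j|\vec k_j|\,\theta(t_1<s_j<t_2).
$$
For any $s\le L$ we also have
$$
\int_0^s dt_1\int_s^\infty dt_2\,\frac{\min(\tau,L)}{\tau^2}
=\int_0^s d\alpha\,\Big(1+\ln\frac L\alpha\Big)\le2L .
$$
Combining these inequalities gives, for every $m\ge0$,
\beq
\Big|W-\sum_{r=1}^mW_rD^r\Big|\le
\frac{2}{m!}\Big(\frac L\mu\Big)^{m+1}{\cal M}_{2m+2}.
\label{bound}
\eeq
The case $m=0$ shows that (\ref{master}) converges absolutely. The constant in
(\ref{bound}) is crude, but it does not depend on $E$ or on the choice of the
line in (\ref{cm}).

\pt{5}
We now find which terms contribute to $\re W$. Since
$\tilde A^{a}(s,\vec k)^*=\tilde A^a(s,-\vec k)$, complex conjugation replaces
$$
-i\eta\tilde A^a(s,\vec k)\,T^a\;\to\;-i\eta\tilde A^a(s,-\vec k)\,(-T^{a*}),
\qquad V\to V^*.
$$
These are the generators and the vertex for $\bar q\to\bar qg$. The polynomial
$p_m$ is real and unchanged when all $\vec k_j$ are reversed. Therefore
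$W_m^*$ is the coefficient for an antiquark in the same field. In other words,
$\re W_m$ is $C$-even and $\im W_m$ is $C$-odd. As $D$ is imaginary, only
$\re W_m$ contributes to the spectrum for even $m$, and only $\im W_m$ for
odd $m$.

It remains to examine $\im W_1$. A $t$-dependent color rotation leaves
(\ref{start}) unchanged, and we use it to set $A^a(t,\vec 0)=0$. In this gauge
$\int d\vec k\,\tilde A^a=0$, so a monomial of $p_m$ contributes only if it
contains the momentum of every insertion. Thus $W_1$ has one or two
insertions, and they lie on the pair. Summed over the two lines, an insertion
entering linearly in $\vec k$ carries the charge $\Theta^a=\zb T_g^a-zT_q^a$.

The terms with one insertion vanish, because
$\tr V^\dagger T^a_{q}V=\tr V^\dagger T^a_{g}V=0$. For two insertions,
$T_q^aT_g^aV=-\frac12C_AV$ gives
\beq
\frac1{N_c}\tr V^\dagger\Theta^a\Theta^bV=\frac{C\,\delta^{ab}}{N_c^2-1},
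\qquad C=\zb C_A+z^2C_F .
\label{color}
\eeq
For times $s<s'$ the coefficient of $cc'\vec k\vec k'$ in $S+B$ is
$\tau(3h+h')$, where $h=u(1-u')$ and $h'=u'(1-u)$. We introduce
\beq
\Delta=s'-s,\quad \lambda=\ln\frac{s'}{\Delta},\quad
\alpha=s-t_1,\quad \alpha'=\alpha+\Delta,\quad w=\frac{\alpha}{\alpha'} .
\label{vars}
\eeq
Then $u=wu'$ and $|dt_2|=\alpha'du'/u'^2$ with $0<u'<1$, so that
$\int dt_2\,(3h+h')/\tau=1+w$. Integration over $0<\alpha<s$ yields
\beq
W_1=\frac{C}{N_c^2-1}\int_0^Lds'\int_0^{s'}ds\;(2s-\Delta\lambda)\,
\vec F^a(s)\vec F^a(s').
\label{W1}
\eeq
Here $\vec F^a=\nabla A^a(s,\vec 0)$ is, up to sign, the field strength
$gF^{+i}$ transported to $t=0$ by a Wilson line. The right side of (\ref{W1})
is real, so $\im W_1=0$.

We have proved that for every smooth field, every $0<z<1$ and every $N_c$
\beq
\boxed{\;\frac{dP}{dz}\simeq\frac{\alpha_sP_{Gq}}{\pi}\left[
-\frac{\re W_2}{(2\mu)^2}\pm\frac{\im W_3}{(2\mu)^3}
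+\frac{\re W_4}{(2\mu)^4}\mp\frac{\im W_5}{(2\mu)^5}-\dots\right]\;}
\label{main}
\eeq
with the upper signs for a quark, the lower signs for an antiquark, and the
remainder bounded by (\ref{bound}). In particular,
$|dP/dz|\le(2\alpha_sP_{Gq}/\pi)(L/\mu)^2{\cal M}_4$.

Thus the twist-4 coefficient vanishes for arbitrary positions of the two
gluons. The remainder found in \cite{AZZ} for one graph cancels in the sum of
all graphs. In a $C$-symmetric medium the terms of twist $8,12,\dots$ vanish
as well, for any number of rescatterings. The same statements hold after
averaging over any ensemble with finite $\langle{\cal M}_p\rangle$. The
$O(E^{-2})$ bound holds for any initial state with an integrable Wigner
function.

Neither of the first two terms in (\ref{main}) vanishes identically. To see
this, take the limit of a thin layer at $t=s$. Then $\Phi=0$ and
$S=B=\tau u(1-u)(\sum c_j\vec k_j)^2$. Using
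$\int dt_1dt_2\,\tau^{m-2}[u(1-u)]^m=s^m/m(m+1)$, we get
$$
W_m=-\frac{s^m}{m\,m!}\,\nabla_\rho^{2m}G\Big|_{\rho=0},\qquad
G=\frac{\tr(U_0^\dagger U_g)\,\tr(U_g^\dagger U_q)
-N_c^{-1}\tr(U_0^\dagger U_q)}{N_c^2-1},
$$
where $U_0,U_g,U_q$ are the fundamental Wilson lines at $\vec 0$,
$\zb\vec\rho$ and $-z\vec\rho$. Choose $U=\exp(-ix^2Z)$ near the axis, with $Z$
Hermitian and traceless. Then
$$
G=1-\frac{N_c\,f_2\,\tr Z^2}{2(N_c^2-1)}\,\rho^4
+i\,\frac{N_c\,z^2f_3\,\tr Z^3}{6(N_c^2-1)}\,\rho^6+O(\rho^8),
\qquad
f_r=\Big(1-\frac1{N_c^2}\Big)z^4-rz^2\zb^2+r\zb^4 .
$$
For $N_c\ge3$ both $f_2$ and $f_3$ are positive at all $z$, since their
discriminants are negative. Hence $\re W_2\ne0$, and $\im W_3\neq0$ if
$\tr Z^3\ne0$. The orders $E^{-2}$ for the spectrum and $E^{-3}$ for the
quark--antiquark difference are therefore sharp.

\pt{6}
Let us calculate the first nonzero $N\!=\!1$ term. We take a transversely
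homogeneous medium with arbitrary longitudinal correlations,
$$
\langle A^a(s,\vec x)A^b(s',\vec x\,')\rangle=\delta^{ab}\int d\vec k\,
\gamma(s,s',\vec k)\,e^{i\vec k(\vec x-\vec x\,')},
$$
and keep two insertions, with momenta $\vec k$ at $s$ and $-\vec k$ at $s'>s$.
With $g=u(1-u)$ and $g'=u'(1-u')$,
\begin{gather*}
S=\tau k^2\,[c^2g+c'^2g'-2cc'h],\qquad
B=\tau k^2\,[c^2g+c'^2g'-cc'(h+h')],\\
\Phi=z\zb\,\eta\,\Delta\,k^2,
\end{gather*}
where $\eta$ refers to the earlier insertion.

Assign the charge $T_q+T_g$ to the initial quark and the opposite charge to the
conjugate quark. Insertions on lines $i,j$ then have the color factor
$-T_i^aT_j^a$. At any time $\sum_iT_i=0$ and $\sum_i\eta_iT_i=2(T_q+T_g)$.
Besides $C$, we need
\begin{align*}
C'&=\textstyle\sum_{ij}c_j^2\,T_i^aT_j^a=\tfrac12(1-2z)C_A+z^2C_F,\\
C_{22}&=\textstyle\sum_{ij}c_i^2c_j^2\,T_i^aT_j^a=\zb^4C_A+z^4C_F-z^2\zb^2C_A,\\
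C_{31}&=\textstyle\sum_{ij}c_i^3c_j\,T_i^aT_j^a=C_{22}+\tfrac12z\zb C_A,
\end{align*}
where $i,j$ run over the pair. Summing over lines and using $hh'=gg'$, we find
\begin{align*}
\tfrac12S^2+BS&\;\to\;\tau^2k^4\,\theta(s-t_1)\,
\big[C_{31}(g+g')(5h+h')-C_{22}(5gg'+4h^2)\big],\\
\Phi(S+B)&\;\to\;z\zb\,\Delta\,\tau k^4\,
\big[C\,(3h+h')\,\theta(s-t_1)-4C'g'\big],
\end{align*}
for $t_1<s'<t_2$. In the variables (\ref{vars}) the new integrals are
\begin{gather*}
\int dt_2\,(g+g')(5h+h')=\frac{\alpha'}2(1+5w+3w^2-w^3),\\
\int dt_2\,(5gg'+4h^2)=\frac{\alpha'}2(5w+w^2),\qquad
\int dt_2\,\frac{g'}{\tau}=\frac12 .
\end{gather*}
The $t_1$-integration is elementary, and (\ref{Wm}) and (\ref{main}) give
\beq
\frac{dP_{N=1}}{dz}=\frac{\alpha_sP_{Gq}}{4\pi\mu^2}
\int_0^Lds'\int_0^{s'}ds\,{\cal K}(s,s')\int d\vec k\,k^4\gamma(s,s',\vec k)
+O(E^{-4}),
\label{tw6}
\eeq
\begin{align}
{\cal K}={}&\frac{C_{31}}2\Big[ss'+\Delta^2\Big(\frac s{s'}-\lambda\Big)\Big]
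+\frac{z\zb C_A}{4}\,(3s^2-s\Delta+\Delta^2\lambda)\nonumber\\
&+z\zb\,\Delta\,\big[C(2s-\Delta\lambda)-2C's'\big].
\label{kernel}
\end{align}
There is no $E^{-3}$ term because the two-gluon contribution is $C$-even.
The medium enters (\ref{tw6}) through the correlator of $\nabla^2A$, that is,
of the color charge density on the quark path. The transport coefficient
$\hat q$ does not appear. At $\Delta=0$,
${\cal K}=\frac12s^2[\frac12C_A(1+\zb^4)+(C_F-\frac12C_A)z^4]$, which is the
value required by the LCPI three-body cross section (\ref{s3}) below.

\pt{7}
We turn to the expansion at fixed final $\vec l$, as demanded in \cite{Wang}.
The twist-4 term is the one quadratic in the $\vec k_j$. The phase $\Phi$ is
already quadratic, so at this order it multiplies only the vacuum spectrum,
and there it sums to unity as in item 3. The terms with one insertion again
have zero color trace. By (\ref{color}), the remaining terms coincide with
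those for an ordinary force $\vec f(t)$ acting on the relative motion, with
$f_i(s)f_j(s')\to C\,F^a_i(s)F^a_j(s')/(N_c^2-1)$.

For such a force $\vec l(t)=\vec l-\vec R(t)$, with
$\vec R(t)=\int_t^\infty\vec f\,ds$. The emission amplitude is proportional to
$\int dt\,\vec l(t)e^{i\phi(t)}$, where $\phi=\int_0^tl^2(s)\,ds/2\mu$.
Put $\vec e(\vec l\,)=\vec l/l^2$. Integration by parts gives
$dP/dz\,dl^2=(\alpha_sP_{Gq}/2\pi)|\vec J\,|^2$, averaged over the direction of
$\vec l$, with
$$
\vec J=\vec e\big(\vec l-\vec R(0)\big)+\int_0^\infty dt\,e^{i\phi(t)}\,
(\vec f\,\nabla_l)\,\vec e\big(\vec l-\vec R(t)\big).
$$
To the required order $\phi=\kappa t-\vec l\,\vec Y/\mu$, where
$\kappa=l^2/2\mu$ and $\vec Y(t)=\int ds\min(s,t)\vec f(s)$.

There are three contributions of order $f^2$. The square of the first-order
amplitude is $|\int dt\,\vec f\,(1-e^{i\kappa t})|^2/l^4$, because
$l^2\partial_je_i$ is an orthogonal matrix. The terms with second derivatives
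of $\vec e$ average to zero, because $\nabla^2\vec e=0$. The correction to the
phase gives $-\int dt\,\vec f\,\vec Y\sin(\kappa t)/\mu l^2$, because
$e_i\partial_je_i=-l_j/l^4$. The complete twist-4 term is therefore
\begin{gather}
\frac{dP_{4}}{dz\,dl^2}=\frac{\alpha_sP_{Gq}}{2\pi}\frac{C}{N_c^2-1}
\int_0^L ds\int_0^L ds'\,\vec F^a(s)\vec F^a(s')\,H(s,s'),
\nonumber\\
H=\frac{1-\cos\kappa s-\cos\kappa s'+\cos\kappa(s-s')}{l^4}
-\frac{\min(s,s')}{2\mu l^2}\,(\sin\kappa s+\sin\kappa s').
\label{H}
\end{gather}

At $z\ll1$ the first term of $H$ is the GWZ spectrum. Its piece
$\cos\kappa(s-s')$ is the double hard scattering, and $C$ agrees with the
quark--gluon Compton color factor given in \cite{Wang}. For $z\ll1$ and $s=s'$
the whole of $H$ is the known expansion of the GLV kernel \cite{GLV}, see
Eq.~(19) of \cite{KSWX}.

Integrated over $l^2$, the first term of (\ref{H}) gives $\pi\min(s,s')/2\mu$
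and the second gives $-\pi\min(s,s')/2\mu$. They cancel for all $s$ and $s'$.
This confirms the absence of the twist-4 term in (\ref{main}) with no shift of
the final momentum.

With a cutoff $l<\Lambda$ the integral equals minus the omitted tail. Using
$|\int_a^\infty dx\,\sin x/x|\le2/a$, we obtain
\beq
\Big|\int_0^{\Lambda^2}\!dl^2\,H(s,s')\Big|\le\frac8{\Lambda^2},\qquad
\int_0^{\Lambda^2}\!dl^2\,H(s,s)=
-\frac{2}{\Lambda^2}\Big(1-\cos\frac{\Lambda^2s}{2\mu}\Big).
\label{cut}
\eeq
If the field has a finite correlation length, the twist-4 term is thus at most
of order $L/\Lambda^2\propto A^{1/3}$. The GWZ term alone would give
$L^2/\mu\propto A^{2/3}$. For $\Lambda^2\sim z\zb Q^2$ their ratio is of order
$L_I/L$, which is the accuracy of the factorization assumed in item 2.

Note also that $H(s,s)\to-s^2/4\mu^2$ as $l\to0$. At $z\ll1$, where $\vec l$ is
the gluon transverse momentum, this and (\ref{cut}) disagree with the positive
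definite kernel reported in \cite{SCM}. We have not traced the difference
graph by graph.

\pt{8}
Finally, we ask whether the collinear series converges. We use the standard
model of independent rescatterings on nucleons with density $n_A(t)$. In this
model the averaged relative motion has the potential $-iv$, with \cite{LCPI}
\beq
v=\tfrac12n_A(t)\,\sigma_3(\rho),\qquad
\sigma_3=\frac{N_c^2\,[\sigma(\rho)+\sigma(\zb\rho)]-\sigma(z\rho)}{N_c^2-1}.
\label{s3}
\eeq
The dipole cross section is
$\sigma(\rho)=\int d\vec k\,(1-e^{i\vec k\vec\rho})\,\nu(k)$ with $\nu\ge0$.
We assume that all moments of $\nu$ are finite, since otherwise the series does
not exist. The Taylor series of $\sigma$ is
$$
\sum_{j\ge1}(-1)^{j+1}\sigma^{(j)}\rho^{2j},\qquad
\sigma^{(j)}=\frac{1}{4^j(j!)^2}\int d\vec k\,k^{2j}\nu(k).
$$
That of $\sigma_3$ has the same form, with
$$
\sigma_3^{(j)}=\sigma^{(j)}\,\frac{N_c^2(1+\zb^{2j})-z^{2j}}{N_c^2-1}
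\ge\sigma^{(j)}.
$$

The steps of items 3 and 4 apply to the Dyson series in $v$, with the
insertions $-v$, $c_j=1$ and $\Phi=0$. Now
$p_m=(-1)^{m+1}[S^m/m!+BS^{m-1}/(m-1)!]$, and the momenta act on the insertions
as $\vec k_j=-i\nabla_j$ at $\vec\rho_j=0$. The factor $(-i)^{2m}$ cancels the
sign $(-1)^m$ of the Taylor term of degree $2m$ in $\prod_j(-v)$. Hence
\begin{align}
(-1)^{m+1}W_m={}&\int\frac{dt_1dt_2}{\tau^2}\sum_n\frac1{n!}
\int_{t_1}^{t_2}\!d^ns\,
\Big[\frac{S^m}{m!}+\frac{BS^{m-1}}{(m-1)!}\Big]_{\vec k_j\to\nabla_j}
\nonumber\\
&\times\prod_{i=1}^n\Big[\frac{n_A(s_i)}2\sum_j\sigma_3^{(j)}\rho_i^{2j}\Big]
\bigg|_{\vec\rho_i=0}.
\label{pos}
\end{align}
By (\ref{SB}), the differential operator and the function it acts on both have
nonnegative coefficients in Cartesian components. So all $W_m$ are real, and
the even terms of (\ref{main}) alternate in sign, starting with a positive one.
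Moreover, dropping terms in (\ref{pos}) gives a lower bound.

Choose an interval $0<s_a<s_b\le L$ with
$T=\frac12\int_{s_a}^{s_b}n_A\,dt>0$. For $m=2n$ we keep only the term $S^m$,
with $n$ insertions in this interval. In each insertion we keep only
$\sigma^{(2)}x_i^4$, where $x_i$ is one component of $\vec\rho_i$. We also
restrict the times to $0<t_1<s_a/2$ and $2s_b<t_2<3s_b$. In this region
$\tau u_<(1-u_>)\ge s_a/6$ and $\int dt_1dt_2/\tau^2\ge s_a/18s_b$. Since
$(\sum_i\partial_{x_i})^{4n}\prod_ix_i^4=(4n)!$, we find
\beq
|W_{2n}|\ge\frac{s_a}{18s_b}\,\frac{(4n)!}{(2n)!\,n!}
\Big(\frac{s_a^2\,T\sigma^{(2)}}{36}\Big)^{n}
\ge\frac{s_a}{18s_b}\Big(\frac{n\,s_a^2\,T\sigma^{(2)}}{9}\Big)^{n}.
\label{div}
\eeq

The series (\ref{main}) therefore diverges at every $E$ whenever
$\sigma^{(2)}>0$, even if the momentum transfer in each collision is bounded.
The only exception is the limit in which $\nu$ is concentrated at $k=0$ and
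$\sigma\propto\rho^2$. This is the oscillator approximation. For a uniform
target it gives $\re W=\ln|\cos\Omega L|$ with $\Omega^2\propto D$
\cite{BDMPS,ZOA}, and the series converges for $|\Omega|L<\pi/2$.

One remark on the range of these results is needed. They concern the
lowest-order coefficient functions of the collinear expansion, and do not
include radiative corrections, parton masses or elastic energy transfer.
The Coulomb tail of the nucleon field violates (\ref{smooth}), and it does
produce a term $\propto1/E$ in the spectrum, through hard exchanges with
$k^2\gtrsim\mu/L$ \cite{ZOA,Arnold}. Eq.~(\ref{main}) shows that the soft field
adds nothing to this term, however strong, non-Gaussian or nonlocally
correlated it may be.

\pt{9}
In summary, the vanishing of the $N\!=\!1$ collinear term found in
\cite{AZZ,Z09} is the first case of a general rule. For any smooth color field,
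and at finite $z$ and $N_c$, the integrated induced spectrum has no twist-4
term, and its higher odd powers of $1/E$ are $C$-odd. The expansion starts at
twist 6, where the $N\!=\!1$ term is given by (\ref{tw6}) and (\ref{kernel}).
At fixed transverse momentum the twist-4 term is (\ref{H}), and its integral up
to a cutoff grows at most as $A^{1/3}$. For independent rescatterings the
collinear series is asymptotic, and it converges only in the oscillator
approximation.

\begin{thebibliography}{99}
\bibitem{W1} X.N.~Wang and X.~Guo, Nucl. Phys. A {\bf 696}, 788 (2001).
\bibitem{W2} B.W.~Zhang and X.N.~Wang, Nucl. Phys. A {\bf 720}, 429 (2003).
\bibitem{AZZ} P.~Aurenche, B.G.~Zakharov and H.~Zaraket, arXiv:0804.4282.
\bibitem{Z09} B.G.~Zakharov, arXiv:0903.3737.
\bibitem{BDMPS} R.~Baier, Y.L.~Dokshitzer, A.H.~Mueller, S.~Peign\'e and
D.~Schiff, Nucl. Phys. B {\bf 483}, 291 (1997); R.~Baier, Y.L.~Dokshitzer,
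A.H.~Mueller and D.~Schiff, Nucl. Phys. B {\bf 531}, 403 (1998).
\bibitem{ZOA} B.G.~Zakharov, JETP Lett. {\bf 73}, 49 (2001).
\bibitem{LCPI} B.G.~Zakharov, JETP Lett. {\bf 63}, 952 (1996);
Phys. Atom. Nucl. {\bf 61}, 838 (1998).
\bibitem{Wang} X.N.~Wang, arXiv:0805.0839.
\bibitem{SCM} C.~Sirimanna, S.~Cao and A.~Majumder,
Phys. Rev. C {\bf 105}, 024908 (2022), arXiv:2108.05329.
\bibitem{KSWX} Z.-B.~Kang, F.~Salazar, X.-N.~Wang and H.~Xing, arXiv:2611.37043.
\bibitem{ADA} C.~Andres, L.~Apolin\'ario and F.~Dominguez, arXiv:2002.01517.
\bibitem{ITT} J.H.~Isaksen, A.~Takacs and K.~Tywoniuk, arXiv:2206.02811.
\bibitem{LMS} M.~Leit\~ao, J.G.~Milhano and A.~Soto-Ontoso, arXiv:2606.26039.
\bibitem{RC} M.~Rodr\'iguez Calvo, arXiv:2611.11606.
\bibitem{BD} R.~Blankenbecler and S.D.~Drell, Phys. Rev. D {\bf 53}, 6265 (1996).
\bibitem{AHK} S.~Albeverio and R.~H{\o}egh-Krohn, {\it Mathematical Theory of
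Feynman Path Integrals}, Lecture Notes in Math. {\bf 523} (Springer, 1976).
\bibitem{GLV} M.~Gyulassy, P.~L\'evai and I.~Vitev,
Nucl. Phys. B {\bf 594}, 371 (2001).
\bibitem{Arnold} P.~Arnold, Phys. Rev. D {\bf 80}, 025004 (2009).
\end{thebibliography}

\end{document}
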